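\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}

\def \bea{\begin{eqnarray}}
\def \eea{\end{eqnarray}}
\def \sech{\mathop{\rm sech}\nolimits}

\begin{document}

\title{Exact conditions for collision-free time travel of extended objects in Misner and pseudo-Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extended object that enters a region of closed timelike curves may collide with itself. For a rigid box in flat Misner space, Levanony and Ori gave a sufficient condition for avoiding this, and they left the curved case open. We obtain a necessary and sufficient condition in Misner space for inertially translating objects of any shape. For a box, it is independent of the length along the identified direction. We then treat the curved pseudo-Schwarzschild spacetime, the core of Ori's asymptotically flat time machine. We prove that a freely falling ball, initially free of self-overlap, avoids all self-collisions if and only if it misses one explicit two-dimensional surface. Every orbit that enters the time machine with nonzero transverse momentum can therefore carry an object of finite size. We calculate the critical radius for slow transverse motion, and we bound the size of a safe ball uniformly over all orbits.
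\end{abstract}

\maketitle

\section{Introduction}

Misner space \cite{Misner} is the standard example of a spacetime in which closed timelike curves (CTCs) develop from a regular spacelike hypersurface. It is flat, being a quotient of half of Minkowski spacetime by a boost. Its curved relative, the pseudo-Schwarzschild vacuum, is of greater physical interest. Ori \cite{Ori07} used a compact piece of it as the core of a time machine whose initial data are asymptotically flat, topologically trivial, and consistent with the energy conditions.

Can a body of finite size use such a time machine without hitting itself? Levanony and Ori \cite{LO} showed that in two-dimensional Misner space a freely moving body cannot, while in $d\geq3$ dimensions a transverse velocity can protect it. They considered a box of length $L^x$ along the boost direction, with its near face at $x=a_1$, which takes a time $\Delta t$ to pass a fixed transverse position. They proved that the box is safe if
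\bea
a_1>\frac{L^x+\Delta t}{e^{\psi_0/2}-1}+\frac{\Delta t}{2},
\label{LO}
\eea
where $\psi_0$ is the identification period. They also proposed studying the curved model of Ref.~\cite{Ori07}. Dietz, Dirmeier and Scherfner \cite{DDS} raised the same problem in their analysis of the pseudo-Schwarzschild geodesics.

Here we give exact criteria in both spacetimes. In Misner space we find all self-collisions of an inertially translating rigid object of arbitrary shape. For the box, the sharp condition is Eq.~(\ref{LO}) with $L^x$ deleted.

Our main result concerns the pseudo-Schwarzschild spacetime. There the object winds around the periodic direction infinitely many times, so in the covering space it must avoid infinitely many images of itself. For a ball centered on a geodesic, we reduce this requirement to the avoidance of a single surface. The reduction is exact, with no expansion in the curvature, the velocity or the period.

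Self-collisions have also been studied for billiard balls in wormhole spacetimes \cite{EKT}. Li and Gott \cite{LG} observed that a traveller can avoid hitting himself if the Misner identification is accompanied by a transverse shift, as in Grant space. More recent work treats gyroscopes on CTCs \cite{Nolan} and the causal structure of Misner-type spacetimes \cite{Rieger}. We know of no earlier sharpening of Eq.~(\ref{LO}), and of no collision criterion for the curved core. One step of our argument, that two tubes first touch along a common perpendicular of their axes, is adapted from Klingenberg's lemma \cite{Klingenberg} and from the theory of knot thickness \cite{LSDR}. The new step is to show that all such perpendiculars are symmetric.

Section II introduces the two spacetimes and their geodesics. Section III solves the flat problem and Sec.~IV the curved one. In Sec.~V we evaluate the critical radius, and Sec.~VI discusses the scope of the results. We set $c=1$ and treat all objects as test bodies.

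\section{The two spacetimes}

The metric of Misner space is
\bea
ds^2=-2dTd\psi-Td\psi^2+dy^2+dZ^2,
\eea
where $Z$ stands for $d-3$ Cartesian coordinates. The pseudo-Schwarzschild metric is
\bea
ds^2&=&2drd\psi-Fd\psi^2+r^2(dw^2+\cosh^2\!w\,d\eta^2),\nonumber\\
F&=&2\mu/r-1,
\eea
with $\mu>0$ and $r>0$. The real coordinates $(\eta,w)$ cover the hyperbolic plane $H^2$. In both cases $\psi$ has period $\psi_0$. The CTCs fill the regions $T>0$ and $r<2\mu$, respectively.

\subsection{Coordinate transformation}

We unfold $\psi$ and define
\bea
x-t=\kappa^{-1}e^{-\kappa\psi},\qquad
x+t=\kappa^{-1}G\,e^{\kappa\psi}.
\eea
For Misner space we take $\kappa=1/2$ and $G=T$. For the curved metric we take
\bea
\kappa=\frac{1}{4\mu},\qquad
G=\Big(1-\frac{r}{2\mu}\Big)e^{r/2\mu-1},
\eea
so that $G'=-2\kappa G/F<0$. The first two terms of each metric become $\Omega^2(-dt^2+dx^2)$, with $\Omega^2=1$ and $\Omega^2=F/G>0$, respectively.

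The covering space is the half $x>t$. The metric extends smoothly beyond it, to a manifold $\hat M$ which is Minkowski spacetime in the flat case and a Kruskal extension \cite{Gaudin} in the curved one. The identification is the boost
\bea
B:\ x\pm t\mapsto e^{\pm\beta}(x\pm t),\qquad \beta=\kappa\psi_0 .
\eea
A {\it self-collision} is a pair of events in the object's world tube, lying in $x>t$ and related by $B^n$ for some $n\geq1$. We write
\bea
k_n=\tanh(n\beta/2),\qquad k=k_1 .
\eea

The rest of this section concerns the curved case. The boosts are generated by the Killing field $\xi=\partial_\psi=\kappa(x\partial_t+t\partial_x)$, with $g(\xi,\xi)=-F$. Since $r$ is a decreasing function of $x^2-t^2=G/\kappa^2$,
\bea
\nabla r=-fX,\qquad X\equiv t\partial_t+x\partial_x,
\label{gradr}
\eea
where $f$ is a positive function. The metric $\bar g$ of the $(t,x)$ plane satisfies
\bea
F\bar g_{ab}=r_{,a}r_{,b}-\xi_a\xi_b,\qquad
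\bar\nabla_a\bar\nabla_b r=\tfrac12F'\bar g_{ab}.
\label{plane}
\eea

\subsection{Geodesics}

Every geodesic carries the conserved quantities
\bea
e=\kappa\Omega^2(x\dot t-t\dot x),\qquad
j=r^2\cosh^2\!w\;\dot\eta ,
\label{charges}
\eea
which are the scalar products of its tangent with $-\xi$ and $\partial_\eta$. We also use two standard properties of geodesics in a warped product (Ref.~\cite{ONeill}, Proposition 7.38). The projection to $H^2$ is either a point or a geodesic of $H^2$, traversed with nonvanishing speed $\nu$. The projection to the $(t,x)$ plane has covariant acceleration $r\nu^2\nabla r$.

Let $C(\tau)$ be a future-directed timelike geodesic that enters $r<2\mu$. Here $\tau$ is proper time, and we denote the four-velocity by $u$ and the two constants by $E,J$. Then $E>0$. By an isometry of $H^2$ we may arrange that $w=0$ along $C$ and $J\geq0$. From Eq.~(\ref{plane}) one recovers the radial equation \cite{DDS}
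\bea
\dot r^2=E^2-F\Gamma^2,\qquad \Gamma^2\equiv1+J^2/r^2 .
\label{radial}
\eea
The function $F\Gamma^2$ decreases strictly from $\infty$ to $0$ on $0<r\leq2\mu$, and is negative beyond. Hence there is exactly one turning point, a minimum of $r$. We place it at $\tau=0$, $t=\eta=0$, $x>0$.

We regard $C$ as a geodesic of $\hat M$. The isometry
\bea
R:\ (t,x,\eta,w)\mapsto(-t,x,-\eta,w)
\eea
sends $C(\tau)$ to $C(-\tau)$. Along $C$, both $t$ and $\dot r$ have the sign of $\tau$, and so does $\eta$ if $J>0$. Since $C$ is timelike, $x+|t|>0$ everywhere on it.

The outgoing leg reaches $x=t$ in finite proper time. In the identified spacetime this is the familiar incomplete spiral toward the horizon, along which $\psi\to\infty$. Our criteria cover the whole of this spiral.

\section{Object motion: the flat case}

As in Ref.~\cite{LO}, we use a boost along $x$ and a transverse rotation to bring the world lines of the object's points to the form
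\bea
x=x_0,\qquad y=y_0+vt,\qquad Z=Z_0,
\eea
with $0\leq v<1$. The labels $(x_0,y_0,Z_0)$ range over an arbitrary set $K$ in $x_0>0$.

Suppose that $B^n$ takes the event $(t,x_0)$ to $(t',x_0')$. The two positions then determine the two times:
\bea
t=\frac{x_0'-x_0\cosh n\beta}{\sinh n\beta},\quad
t'=\frac{x_0'\cosh n\beta-x_0}{\sinh n\beta}.
\eea
Consequently
\bea
t'-t=k_n(x_0+x_0'),\quad
x_0-t=\frac{e^{n\beta}x_0-x_0'}{\sinh n\beta}.
\eea
For a collision, the two events must have the same $y$ and $Z$, and must lie in $x>t$. Thus {\it the object collides with itself if and only if $K$ contains points $(x_0,y_0,Z_0)$ and $(x_0',y_0',Z_0)$ such that, for some $n\geq1$,}
\bea
y_0-y_0'=vk_n(x_0+x_0'),\qquad x_0'<e^{n\beta}x_0 .
\label{flat}
\eea

This simplifies when $K$ is symmetric under $y_0\to-y_0$ and meets each line parallel to the $y_0$ axis in an interval. {\it Such an object is safe if and only if it lies inside the wedge}
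\bea
|y_0|<v\,x_0\tanh(\psi_0/4).
\label{wedge}
\eea
Indeed, two points inside the wedge satisfy
\bea
y_0-y_0'<vk(x_0+x_0')\leq vk_n(x_0+x_0'),
\eea
which excludes Eq.~(\ref{flat}). Conversely, if a point of $K$ violates Eq.~(\ref{wedge}), then $K$ contains the points $(x_0,\pm vkx_0,Z_0)$. These satisfy Eq.~(\ref{flat}) with $n=1$.

For the box $a_1\leq x_0\leq a_1+L^x$, $|y_0|\leq\ell^y/2$, with $\Delta t=\ell^y/v$, the necessary and sufficient condition is therefore
\bea
a_1>\frac{\Delta t}{2}\coth\frac{\psi_0}{4}
=\frac{\Delta t}{e^{\psi_0/2}-1}+\frac{\Delta t}{2}.
\label{box}
\eea
The bound (\ref{LO}) exceeds this threshold by $L^x/(e^{\psi_0/2}-1)$. In particular, a safe box stays safe however far it is lengthened toward larger $x$.

For a ball of proper radius $\rho$ centered at $x_0=a$, we express the wedge in the rest-frame coordinate $\gamma y_0$, where $\gamma=(1-v^2)^{-1/2}$. The ball is safe precisely when
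\bea
\rho<\frac{a\gamma vk}{\sqrt{1+\gamma^2v^2k^2}} .
\label{flatball}
\eea

One face of the wedge consists of the labels whose world lines cross the surface $y=0$, $t=kx$. A symmetric object is thus safe exactly when its world tube misses this surface. We now show that, for a ball, this statement remains true in curved spacetime.

\section{The pseudo-Schwarzschild case}

\subsection{The object and the criterion}

In the presence of tidal forces, a solid body is no longer a family of parallel geodesics. We let its center follow the geodesic $C$, and we measure its size in the Fermi coordinates of $C$ \cite{MM}. A {\it ball of radius $\rho$} occupies the events
\bea
\exp_{C(\tau)}Y,\qquad g(Y,u)=0,\quad |Y|\leq\rho .
\label{tube}
\eea
This world tube contains that of any body which stays within distance $\rho$ of the center, however it tumbles or deforms. In flat spacetime the definition gives the rigid ball of Sec.~III.

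The journey begins on a spacelike hypersurface $r=r_0>2\mu$. Fix any $\tau_0>0$ with $r(\tau_0)>r_0$. We make two assumptions.

(i) {\it The ball is well defined.} The map (\ref{tube}) embeds a neighborhood of $\{|\tau|\leq\tau_0,\ |Y|\leq\rho\}$ in $\hat M$, and the two end balls $\tau=\pm\tau_0$ lie in $r>r_0$.

(ii) {\it The ball does not overlap itself initially.} There is no self-collision on $r=r_0$.

The first assumption does not involve the identification, and the second is necessary for a safe journey. Both hold for sufficiently small $\rho$. For (i) this is the tubular neighborhood theorem. For (ii), note that $C$ crosses the initial hypersurface at a single point, near which the covering map is one-to-one.

Let $W\subset\hat M$ be the part of this tube with $r\leq r_0$. It is compact and invariant under $R$, and the physical journey is its portion $x>t$. The Fermi distance $D=|Y|$ is defined near $W$ and is smooth away from $C$. By Gauss's lemma, $\nabla D$ is the unit outward tangent of the spacelike geodesics in Eq.~(\ref{tube}).

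Define the {\it mirror surface}
\bea
\Pi=\{\eta=0,\ \ t=x\tanh(\psi_0/8\mu),\ \ x>0\}.
\eea
We shall prove the following criterion: {\it under assumptions} (i) {\it and} (ii){\it, the ball is free of self-collisions throughout its journey if and only if}
\bea
W\cap\Pi=\emptyset .
\label{criterion}
\eea

The isometry $R_n\equiv B^nR$ has the fixed-point set
\bea
\eta=0,\qquad t=k_nx .
\label{fixed}
\eea
If $q\in W\cap\Pi$, then $q=B(Rq)$, and $q$ and $Rq$ are distinct events of $W$ in the CTC region. This is a collision, so Eq.~(\ref{criterion}) is necessary. For $J=0$ the center itself crosses $\Pi$, because $\eta=0$ and $t/x$ runs from $0$ to $1$ on the outgoing leg. It remains to prove sufficiency for $J>0$.

We therefore suppose that $J>0$ and that $W$ meets $B^nW$ for some $n\geq1$. In three steps we deduce that $W$ meets $\Pi$.

\subsection{First contact}

Let $D_n=D\circ B^{-n}$, and let $q$ minimize $\max(D,D_n)$ on the compact set $W\cap B^nW$.

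The minimum is positive. Indeed, $\eta$ is strictly monotonic along $C$, so $C(\tau)=B^nC(\tau')$ would imply $\tau=\tau'$. The point would then be fixed by $B^n$, and so have $t=x=0$, which never happens on $C$.

Moreover $r(q)<r_0$. Assumption (ii) excludes $r(q)=r_0$ in the half $x>t$. Applying $R$, which satisfies $RB^nR=B^{-n}$, excludes it in the other half. Hence any small displacement of $q$ that lowers $\max(D,D_n)$ would stay in $W\cap B^nW$, and no such displacement exists.

It follows that $D(q)=D_n(q)$, since otherwise we could lower the larger of the two. It also follows that $dD$ is a negative multiple of $dD_n$ at $q$, since otherwise some direction would lower both. The two gradients have unit norm, so $\nabla D=-\nabla D_n$.

The two normal geodesics that meet at $q$ thus join smoothly. They form a unit-speed spacelike geodesic $\sigma(\lambda)$, with midpoint $q$, which runs from a point $C(\tau)$ to a point $B^nC(\tau')$ and is orthogonal to both world lines.

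\subsection{Symmetry of the common perpendicular}

Both ends of $\sigma$ lie on $w=0$. Two points of $H^2$ are joined by a unique geodesic, so $\sigma$ lies entirely in $w=0$.

At either end, decompose the four-velocity of the world line as
\bea
u=\Gamma\,{\bf a}+(J/r)\,{\bf c},
\eea
where ${\bf a}$ is a unit timelike vector in the $(t,x)$ plane and ${\bf c}=\partial_\eta/r$. Let ${\bf b}$ be a unit vector in that plane, orthogonal to ${\bf a}$. We have $-g(\xi,{\bf a})=E/\Gamma$ and $g(\xi,\xi)=-F$. The sign of ${\bf b}$ can therefore be chosen so that $-g(\xi,{\bf b})=\sqrt A$, where
\bea
A=\frac{E^2}{\Gamma^2}-F=E^2(1-J^2h)-F,\quad
h\equiv\frac{1}{r^2+J^2}.
\label{A}
\eea
By Eq.~(\ref{radial}), $A$ vanishes only at the turning point.

A unit vector that is orthogonal to $u$ and tangent to $w=0$ has the form
\bea
N=\cos\phi\,\big[(J/r)\,{\bf a}+\Gamma\,{\bf c}\big]+\sin\phi\;{\bf b}.
\eea
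The geodesic with this tangent has the constants
\bea
j=r\Gamma\cos\phi,\qquad e=EJjh+\sqrt A\,\sin\phi .
\label{ej}
\eea
We draw two conclusions. First, away from the turning point, $N$ is uniquely determined by $(e,j)$. Second, eliminating $\phi$ gives
\bea
|e-EJjh|=\sqrt{AS},\qquad S\equiv1-j^2h\geq0 .
\label{key}
\eea
Equation (\ref{key}) holds at both ends of $\sigma$, with the same values of $E,J,e,j$.

We claim that the two ends have the same $r$. Suppose instead that their radii are $r_+>r_-$, and put $\delta=h_--h_+>0$. Since $F$ is strictly decreasing,
\bea
A_+-A_->E^2J^2\delta,\qquad S_+-S_-=j^2\delta .
\label{incr}
\eea
If $j=0$, Eq.~(\ref{key}) gives $A_+=e^2=A_-$, contrary to Eq.~(\ref{incr}). If $j\neq0$, the Cauchy--Schwarz inequality gives
\bea
\sqrt{A_+S_+}&\geq&\sqrt{A_-S_-}+\sqrt{(A_+-A_-)(S_+-S_-)}\nonumber\\
&>&|e-EJjh_-|+EJ|j|\delta\nonumber\\
&\geq&|e-EJjh_+| ,
\eea
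contrary to Eq.~(\ref{key}). The radii are therefore equal, and so $\tau'=\pm\tau$.

Next we exclude $\tau'=\tau$. In that case the two ends have the same $\eta$. Thus $j=0$, and $\sigma$ is a geodesic of the $(t,x)$ plane.

If $\tau\neq0$, the uniqueness of $N$ shows that the final tangent of $\sigma$ is the image of its initial tangent under $B^n$. Then $dr/d\lambda$ is the same at both ends. This is impossible, because Eq.~(\ref{plane}) gives $d^2r/d\lambda^2=F'/2<0$.

If $\tau=0$, the initial tangent is $\pm{\bf b}\propto\partial_x$. Then $\sigma$ stays on the $x$ axis, which is a geodesic by reflection symmetry. It cannot reach $B^nC(0)$, where $t\neq0$.

We are left with $\tau'=-\tau\neq0$. The isometry $R_n$ maps $C$ onto $B^nC$, and takes the initial point of $\sigma$ to its final point. It reverses both $\xi$ and $\partial_\eta$. Hence the image of the initial tangent, taken with the opposite sign, is a unit normal to $B^nC$ with the constants $(e,j)$. By uniqueness it equals the final tangent of $\sigma$.

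Thus $R_n$ maps $\sigma$ onto itself with its direction reversed, and it fixes the midpoint $q$. We conclude that {\it $W$ contains a point of the surface} (\ref{fixed}).

\subsection{Reduction to a single surface}

The surface (\ref{fixed}) is contained in the union of the two closed sets
\bea
L=\{x\leq-|t|\},\quad
Q=\{\eta=0,\ 0\leq kx\leq t\leq x\}.
\eea
We show that if $W$ meets either set, it meets $\Pi$. Both sets lie in $r\leq2\mu$, so the boundary $r=r_0$ plays no role here. Neither set meets $C$, so $D$ is smooth at the points considered.

Suppose first that $W$ meets $L$, and let $p$ minimize $D$ on $W\cap L$. The point $p$ is not interior to $L$, since $\nabla D\neq0$. It is not on a smooth null face of $L$, since the spacelike vector $\nabla D$ cannot be normal to a null hypersurface. Hence $p$ lies on the edge $t=x=0$, and $\nabla D$ is orthogonal to this edge.

The normal geodesic from $C$ to $p$ then has zero velocity in $H^2$, so $j=0$. It also has $e=0$, because $\xi$ vanishes at $p$. Equation (\ref{ej}) gives $\cos\phi=0$ and $A=0$. The geodesic therefore starts at $C(0)$ and runs down the $x$ axis. At $p$ we have $\eta=0$, and $\nabla D$ points along $-\partial_x$. A small displacement along $\partial_x+k\partial_t$ lowers $D$ and lands on $\Pi$. So $W$ meets $\Pi$.

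Suppose next that $W$ meets $Q$ but not $L$. Let $p$ minimize $D$ on $W\cap Q$, and assume for contradiction that $p\notin\Pi$. Then $0<kx<t\leq x$ at $p$. If $t<x$, minimality gives $D_{,t}=D_{,x}=0$. If $t=x$, it gives $D_{,t}+D_{,x}=0$ and $D_{,x}\geq0$. In either case, the $(t,x)$ part of $\nabla D$ is a nonnegative multiple of $X$.

Follow the normal geodesic $\sigma(\lambda)$ from $p$ back to $C$. Its initial tangent is $-\nabla D$, so $e=0$. By Eq.~(\ref{charges}) its projection stays on the ray through $p$. It cannot reach the origin, because $W$ misses $L$. We may thus write
\bea
(t,x)=m(\lambda)\,(t_p,x_p),\qquad m>0,\quad m'(0)\leq0 .
\eea
Whenever $m'=0$, the unit tangent is purely transverse, so $\nu\neq0$. At such a point the geodesic equation and Eq.~(\ref{gradr}) give $m''=-r\nu^2fm<0$. Hence $m'\leq0$ all along $\sigma$.

The endpoint $C(\tau)$ has $t>0$, so $\tau>0$. There $\eta>0$, which implies that $\sigma$ has $j>0$. Also $g(u,X)=-\dot r/f<0$, where $\dot r$ refers to $C$. Consequently
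\bea
g(u,\sigma')=\frac{m'}{m}\,g(u,X)+\frac{Jj}{r^2}>0 .
\eea
This contradicts the orthogonality of $\sigma$ and $C$. Therefore $p\in\Pi$, and the proof of the criterion (\ref{criterion}) is complete.

\section{The critical radius}

Let $\rho_c$ be the least value of $D$ on $\Pi$, with $\rho_c=\infty$ if no tube satisfying (i) reaches $\Pi$. A finite infimum is attained: by Sec.~IV D, for any point of the tube on the edge $t=x=0$ there are points of $\Pi$ with smaller $D$. Under (i) and (ii), the criterion reads
\bea
\mbox{the ball is safe}\quad\Longleftrightarrow\quad\rho<\rho_c .
\eea
For $J=0$ we have $\rho_c=0$. For $J>0$ the geodesic misses the closure of $\Pi$, so $\rho_c>0$. Thus {\it a timelike geodesic that enters the CTC region can safely carry an object of finite size if and only if its transverse momentum is nonzero}.

\subsection{A bound for all orbits}

At $\tau=0$ the ball contains a segment of the $x$ axis of proper length $2\rho$. This segment cannot reach the singularity $r=0$. If the ball is safe, it cannot reach $x=0$ either, since that point belongs to $L$. By Eq.~(\ref{plane}), every safe ball satisfies
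\bea
2\rho<\int_0^{2\mu}\frac{dr}{\sqrt F}=\pi\mu ,
\label{universal}
\eea
whatever the values of $E$, $J$ and $\psi_0$. There is no such limit in Misner space, where the right-hand side of Eq.~(\ref{flatball}) grows without bound with $a$.

\subsection{Slow transverse motion}

We now calculate $\rho_c$ for $J\to0$, at fixed $E$, $\mu$ and $\psi_0$. The Fermi coordinates depend smoothly on $J$. Hence (i) and (ii) hold for all radii below a positive bound that is uniform for small $J$. In this subsection, $r(\tau)$ refers to the orbit with $J=0$.

Along that orbit $t-kx$ has a positive derivative and a single zero, at some $\tau_1>0$. A point of $\Pi$ with $|Y|=O(J)$ therefore has $\tau=\tau_1+O(J)$. Let $Y_\eta$ be the component of $Y$ along $(J/r){\bf a}+\Gamma{\bf c}$. Then
\bea
\eta=J\int_0^\tau\frac{d\tau}{r^2}+\frac{Y_\eta}{r(\tau)}+O(J^2+|Y|^2).
\eea
The condition $\eta=0$ fixes $Y_\eta$ to first order, which gives a lower bound on $D$. Conversely, by the implicit function theorem, the equations $\eta=0$ and $t=kx$ can be solved for $(\tau,Y_\eta)$ with the other two components of $Y$ set to zero. Together these give
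\bea
\rho_c=J\,r(\tau_1)\int_0^{\tau_1}\frac{d\tau}{r^2}+O(J^2).
\eea

For $J=0$ we have $\ddot r=\mu/r^2$, so the integral equals $\dot r(\tau_1)/\mu$. In the CTC region, set $\dot r=E\tanh\alpha$. Then
\bea
F=E^2\sech^2\!\alpha,\quad r=\frac{2\mu}{1+F},\quad
\dot\alpha=\frac{E\mu}{Fr^2}.
\eea
By Eq.~(\ref{charges}), the rapidity $\zeta=\tanh^{-1}(t/x)$ obeys $\dot\zeta=\kappa E/F$. Thus $d\zeta/d\alpha=(1+F)^{-2}$. The orbit crosses $\Pi$ at $\zeta=\beta/2$, and we obtain
\bea
\rho_c=\frac{2EJ\tanh\alpha_1}{1+E^2\sech^2\!\alpha_1}+O(J^2),
\label{slow}
\eea
where $\alpha_1$ is the unique solution of
\bea
\int_0^{\alpha_1}\frac{d\alpha}{(1+E^2\sech^2\!\alpha)^2}=\frac{\psi_0}{8\mu}.
\eea

As a check, consider $E\ll1$, when the orbit barely penetrates the horizon. Then $\alpha_1\simeq\beta/2$, the turning point is at $x=a\simeq4\mu E$, and the transverse velocity is $v\simeq J/2\mu$. Equation (\ref{slow}) becomes $\rho_c\simeq avk$, in agreement with Eq.~(\ref{flatball}) for small $v$.

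\subsection{The truncated core}

In the model of Ref.~\cite{Ori07}, pseudo-Schwarzschild data are given at $r_0=3\mu$ only over a disk in $H^2$, of radius $\theta_0>\theta_c=\ln(2+\sqrt3)$. These data determine the metric down to the horizon over the concentric disk of radius $\theta_0-\theta_c$. Initial data cannot determine the metric beyond the horizon, and we adopt the analytic continuation over this smaller disk.

Put the center of the disks at $\eta=w=0$. For small $J$ and $\rho\leq\rho_c$, the projection of $W$ to $H^2$ stays within a distance $O(J)$ of the center, so the truncation does not affect the journey. Hence, {\it for any parameters of that model and any $E>0$, every sufficiently small $J>0$ gives a collision-free journey inside the core, with the critical radius} (\ref{slow}).

\section{Discussion}

Transverse motion protects an extended time traveller in the curved core, as it does in Misner space. In both spacetimes, the safety of a ball that starts without self-overlap is decided by one encounter. This is the meeting of its ingoing and outgoing portions in the CTC region, one winding apart. If it is avoided, so are all the other encounters along the infinite spiral. In the flat case this gives the sharp threshold (\ref{box}). Curvature changes the critical size, and it imposes the absolute limit (\ref{universal}).

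The proof in Sec.~IV uses only that $F'<0$, that $F$ has a zero, and that the orbit has a turning point. The coordinates of Sec.~II are then defined by $G'=-2\kappa G/F$, with $\kappa=-F'/2$ evaluated at the horizon. The criterion (\ref{criterion}) therefore holds also for the charged and cosmological generalizations, $F=2\mu/r-1+q^2/r^2-\Lambda r^2/3$ with $\Lambda\geq0$.

Some questions remain open. In the curved case our criterion is exact for balls, and it bounds other shapes only through inscribed and circumscribed balls. We have an explicit formula for $\rho_c$ only to first order in $J$. We have neglected self-gravity and the multipole forces that deflect the center from a geodesic. The absence of collisions also does not remove the incompleteness of the orbit or the possible instability of the horizon. Finally, the plane-wave core of Ref.~\cite{Ori05} and the pseudo-Kerr spacetime of Ref.~\cite{DDS} lack the warped-product form used here, and would need a different argument.

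\end{document}
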